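# A short proof of the oracle inequality for Gaussian regression mixtures with logistic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montuelle, Le Pennec and Cohen proved an oracle inequality for penalized maximum likelihood in mixtures of Gaussian regressions with logistic weights. The loss is the Jensen–Kullback–Leibler divergence, and the leading constant is any $C_1>1$. We give a short, self-contained proof that uses no empirical process theory. It needs two elementary inequalities for the loss, one finite family of dominating densities per model, and one exponential moment. It gives the explicit penalty threshold $\kappa_0=\max\{1/(1-\rho),\,C_1/(C_1-1)\}$ and requires no upper bound on the number of components.

## 1. Setting and statement

We observe independent pairs $(X_i,Y_i)\in\mathcal X\times\mathbb R^p$, $1\le i\le n$. The $X_i$ need not be identically distributed. Given $X_i$, the variable $Y_i$ has an arbitrary Lebesgue density $s_0(\cdot|X_i)$. In [1] the covariate space $\mathcal X$ is a cube; here it is any measurable space.

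**Losses.** For probability densities $s,t$ and $\rho\in(0,1)$, put
$$
\mathrm{KL}(s,t)=\int s\ln\frac st,\qquad
\mathrm{JKL}_\rho(s,t)=\frac1\rho\,\mathrm{KL}\big(s,(1-\rho)s+\rho t\big).
$$
Thus $0\le \mathrm{JKL}_\rho\le\frac1\rho\ln\frac1{1-\rho}$. For a conditional density $t$, put
$$
\mathrm{KL}^{\otimes n}(s_0,t)=\frac1n\sum_{i=1}^n\mathbb E\,\mathrm{KL}\big(s_0(\cdot|X_i),t(\cdot|X_i)\big),
$$
and define $\mathrm{JKL}_\rho^{\otimes n}$ in the same way. These are deterministic functionals of $t$, into which an estimator may then be substituted.

**Models.** Let $\Phi_{\mu,\Sigma}$ be the Gaussian density with mean $\mu$ and covariance $\Sigma$. Let $\mathcal M$ be at most countable. For $m\in\mathcal M$, the nonempty model $S_m$ has $K=K_m$ components and consists of the conditional densities
$$
s_{w,\upsilon,\Sigma}(y|x)=\sum_{k=1}^K\pi_{w,k}(x)\,\Phi_{\upsilon_k(x),\Sigma_k}(y),
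\qquad
\pi_{w,k}(x)=\frac{e^{w_k(x)}}{\sum_{l=1}^K e^{w_l(x)}},
$$
with $(w,\upsilon,\Sigma)\in W_m\times\Upsilon_m\times V_m$. Here $W_m$ and $\Upsilon_m$ are sets of $K$-tuples of measurable functions on $\mathcal X$, with values in $\mathbb R$ and $\mathbb R^p$ respectively.

The covariance sets $V_m$ are those of [1]. We have $\Sigma_k=L_kO_kA_kO_k^\top$, where $L_k\in[L_-,L_+]$, $O_k\in SO(p)$, and $A_k$ is diagonal with determinant $1$ and diagonal entries in $[\lambda_-,\lambda_+]$. The positive bounds $L_\pm,\lambda_\pm$ are the same for all models. In a given model, each of the three factors is known, or unknown and common to all components, or free. Let $z_L,z_O,z_A$ equal $0$, $1$ or $K$ accordingly. Then
$$
\dim V_m=z_L+\tfrac{p(p-1)}2\,z_O+(p-1)\,z_A .
$$

**Assumptions.**

- **(K)** There are numbers $x_m\ge0$ with $\sum_m e^{-x_m}\le\Xi<\infty$.
- **(DIM)** There are constants $C_W,C_\Upsilon$ such that, for all $m$ and all $\sigma\in(0,1]$, the sets $W_m$ and $\Upsilon_m$ can be covered by at most
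$$
(e^{C_W}/\sigma)^{\dim W_m}\qquad\text{and}\qquad(e^{C_\Upsilon}/\sigma)^{\dim\Upsilon_m}
$$
balls of radius $\sigma$, respectively. The distance is $\max_k\sup_x\|f_k(x)-g_k(x)\|_2$. The dimensions are nonnegative and need not be integers.

Write $D_m=\dim S_m=\dim W_m+\dim\Upsilon_m+\dim V_m$.

**Estimator.** Let $\gamma(t)=-\sum_i\ln t(Y_i|X_i)$ and $\eta,\eta'\ge0$. We take any $\hat s_m\in S_m$ and $\hat m\in\mathcal M$ such that
$$
\gamma(\hat s_m)\le\inf_{t\in S_m}\gamma(t)+\eta,\qquad
\gamma(\hat s_{\hat m})+\operatorname{pen}(\hat m)\le\inf_m\big\{\gamma(\hat s_m)+\operatorname{pen}(m)\big\}+\eta'. \tag{1}
$$

**Theorem.** *Assume (K) and (DIM). There is a constant $C\ge1$, depending only on $p,L_\pm,\lambda_\pm,C_W,C_\Upsilon$, with the following property. Let $\rho\in(0,1)$, $C_1>1$ and*
$$
\kappa_0=\max\Big\{\frac1{1-\rho},\ \frac{C_1}{C_1-1}\Big\}.
$$
*Suppose that for every $m$, with $\ln_+=\max(\ln,0)$,*
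$$
\operatorname{pen}(m)\ge\kappa_0\Big[D_m\Big(C+\ln_+\frac n{1+D_m}\Big)+x_m\Big]. \tag{2}
$$
*Then*
$$
\mathbb E\,\mathrm{JKL}_\rho^{\otimes n}(s_0,\hat s_{\hat m})
\le C_1\inf_{m\in\mathcal M}\Big\{\inf_{t\in S_m}\mathrm{KL}^{\otimes n}(s_0,t)+\frac{\operatorname{pen}(m)}n+\frac{\kappa_0(1+\ln\Xi)+\eta+\eta'}n\Big\}. \tag{3}
$$

This contains the main result of [1], which is Theorem 2 there. Its penalty $\kappa[(C+\ln n)D_m+x_m]$, with $\kappa>\kappa_0$, satisfies (2). Its conclusion is (3) with $1+\ln\Xi$ replaced by $\Xi$, and $1+\ln\Xi\le\Xi$.

The milder penalty $\kappa[2C^2D_m+D_m\ln_+(n/(C^2D_m))+x_m]$, mentioned after that theorem, also satisfies (2), because $C+\ln C^2\le2C^2$.

## 2. Previous work and what is new

**The known proof.** The oracle inequality is due to Montuelle, Le Pennec and Cohen [1]; the journal version is [2]. Its proof has two layers.

The first is the general model selection theorem of Cohen and Le Pennec [3], which extends Massart's [4, Theorem 7.11]. It rests on Bernstein-type bounds, chaining with brackets, and peeling.

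The second, in the appendices of [1], bounds the Hellinger bracketing entropy of $S_m$. It constructs two-sided brackets for the weights and for the Gaussians, estimates their widths, and combines them.

Related results for mixtures of regressions and mixtures of experts [5, 6] follow the same scheme. I know of no earlier proof of the theorem that avoids it.

**Ideas used here.** The exponential-moment argument comes from the minimum description length literature, beginning with Barron and Cover [7]. Zhang [8, Corollary 3.1], extending a result of Barron and Li, obtained leading constants close to $1$ for countable families and randomized estimators. His loss is a Rényi divergence. The transfer of such bounds from a countable cover to a continuous model is developed in [9, 10].

Upper brackets for likelihoods are classical [11, 12, 8]. So is bounding a Gaussian by one with a slightly larger covariance [13, 14, 1].

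**What is new.** We show that these elementary ideas give the whole theorem: the same estimator, the same loss for every $\rho$, every $C_1>1$, and no assumption on $s_0$. There are two steps.

1. Lemma 1 bounds a fractional moment of the likelihood ratio directly in terms of $\mathrm{JKL}_\rho$, with a constant that allows every $C_1>1$. It also shows that a one-sided bound $t\le e^\delta q$ controls the loss as well as the likelihood. This replaces the first layer.
2. One-sided bounds multiply and pass through mixtures. Hence Lemma 2 needs no lower brackets, Hellinger computations or entropy decomposition. This replaces the second layer.

Lemma 1(a) is proved by the standard method of pointwise comparison of $f$-divergences [15]. I have not found it stated elsewhere; related comparisons for $\rho=1/2$ appear in [16].

The statement also improves on [1] in three ways. The threshold $\kappa_0$ is explicit; for example, $\kappa_0=2$ when $\rho=1/2$ and $C_1=2$. The remainder is logarithmic in $\Xi$. Finally, $C$ does not depend on a maximal number of components $K_{\max}$, whereas the constant obtained in [1] grows like $\ln K_{\max}$.

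The proof below uses none of the cited results. It does not reprove the general theorem of [3], which covers much larger classes of models.

## 3. Two inequalities for the loss

**Lemma 1.** *Let $s,t,q$ be probability densities and let $\rho\in(0,1)$.*

*(a) If $0<\alpha\le1-\rho$, then*
$$
\int s^{1-\alpha}q^\alpha\le1-\alpha(1-\alpha)\,\mathrm{JKL}_\rho(s,q).
$$

*(b) If $t\le e^\delta q$, then*
$$
\mathrm{JKL}_\rho(s,t)\le\mathrm{JKL}_\rho(s,q)+\frac\delta{1-\rho}.
$$

*Proof.* (a) For $u\ge0$, write $v=1-\rho+\rho u$ and
$$
h(u)=\alpha(u-1)+\frac{1-\alpha}\rho\ln v-\frac{u^\alpha-1}\alpha .
$$
Then $h(1)=0$, and $h'(u)=\alpha+(1-\alpha)/v-u^{\alpha-1}$ for $u>0$. We apply the weighted arithmetic–geometric mean inequality on each side of $1$.

- If $u\ge1$, then $v\le u$. So $u^{\alpha-1}\le\alpha+(1-\alpha)/u\le\alpha+(1-\alpha)/v$, and $h'(u)\ge0$.
- If $0<u\le1$, then $1\ge v\ge u^\rho\ge u^{1-\alpha}$. So $\alpha+(1-\alpha)/v\le1/v\le u^{\alpha-1}$, and $h'(u)\le0$.

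Hence $h\ge0$ on $[0,\infty)$. Integrating $s\,h(q/s)$ over $\{s>0\}$ and using $\int_{s>0}q\le1$ gives
$$
0\le-(1-\alpha)\,\mathrm{JKL}_\rho(s,q)-\frac1\alpha\Big(\int s^{1-\alpha}q^\alpha-1\Big),
$$
which is (a).

(b) We have $q-t\le q-e^{-\delta}t$. The latter function is nonnegative, with integral $1-e^{-\delta}\le\delta$. Using $\ln z\le z-1$, we get
$$
\mathrm{JKL}_\rho(s,t)-\mathrm{JKL}_\rho(s,q)
=\frac1\rho\int_{s>0}s\ln\frac{(1-\rho)s+\rho q}{(1-\rho)s+\rho t}
\le\int_{s>0}\frac{s\,(q-e^{-\delta}t)}{(1-\rho)s+\rho t}
\le\frac\delta{1-\rho}.\qquad\square
$$

## 4. A finite dominating family

**Lemma 2.** *Assume (DIM). There is $B\ge1$, depending only on $p,L_\pm,\lambda_\pm,C_W,C_\Upsilon$, with the following property. For each $m$ and each $\delta\in(0,1]$, there is a set $Q$ of at most $(B/\delta)^{D_m}$ positive conditional densities such that every $t\in S_m$ satisfies $t\le e^\delta q$ everywhere for some $q\in Q$.*

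*Proof.* We take a net of parameters and enlarge its covariances slightly. The symbol $\preceq$ denotes the usual order on symmetric matrices.

*Coordinates for the covariances.* By the normal form of a rotation, every $O\in SO(p)$ equals $e^H$ for a skew-symmetric $H$ of operator norm at most $\pi$. Fix one such $H$ for each $O$. We describe $LOAO^\top$ by the vector $\theta$ consisting of

- $\ln L$,
- the entries of $H$ above the diagonal,
- the logarithms of the first $p-1$ diagonal entries of $A$, which determine the last one since $\det A=1$.

Then $\theta$ lies in the cube $[-R,R]^{p(p+1)/2}$, where $R=\max\{\pi,|\ln L_\pm|,|\ln\lambda_\pm|\}$.

The map $F:\theta\mapsto Le^HAe^{-H}$ is smooth on $\mathbb R^{p(p+1)/2}$ and has positive definite values. On the cube it is therefore Lipschitz, and its smallest eigenvalue is bounded away from $0$. So there is $b=b(p,R)\ge1$ such that, for all $\theta,\tilde\theta$ in the cube,
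$$
F(\theta)^{-1}\preceq b^2I,\qquad F(\theta)\preceq\big(1+b\|\theta-\tilde\theta\|_\infty\big)F(\tilde\theta). \tag{4}
$$
A tuple in $V_m$ is described by a point of $[-R,R]^{\dim V_m}$: we omit the coordinates of known factors and list those of common factors only once.

*The net.* Put $\varepsilon=\delta/(4p)$ and $\sigma=\varepsilon/(2b)\le1$. Cover $[-R,R]$ by $\lceil R/\sigma\rceil\le2R/\sigma$ intervals of radius $\sigma$. Taking products with the covers in (DIM), we cover the parameter set of $S_m$ by at most $(B/\delta)^{D_m}$ cells, where
$$
B=8pb\,\max\{e^{C_W},e^{C_\Upsilon},2R\}.
$$
In each cell that meets the parameter set, choose one parameter $(\tilde w,\tilde\upsilon,\tilde\Sigma)$ of that set. Let $Q$ consist of the corresponding conditional densities
$$
q=s_{\tilde w,\,\tilde\upsilon,\,(1+\varepsilon)^2\tilde\Sigma}.
$$
They need not belong to $S_m$.

*Domination.* Let $(w,\upsilon,\Sigma)$ be a parameter in the same cell as $(\tilde w,\tilde\upsilon,\tilde\Sigma)$. Fix $x$ and $k$. Since $|w_l(x)-\tilde w_l(x)|\le2\sigma\le\varepsilon$ for every $l$,
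$$
\pi_{w,k}(x)\le e^{2\varepsilon}\,\pi_{\tilde w,k}(x). \tag{5}
$$

Write $\mu=\upsilon_k(x)$, $\tilde\mu=\tilde\upsilon_k(x)$ and $|z|_k^2=z^\top\tilde\Sigma_k^{-1}z$. Since $2b\sigma=\varepsilon$, (4) gives
$$
|\mu-\tilde\mu|_k\le\varepsilon,\qquad(1+\varepsilon)^{-1}\tilde\Sigma_k\preceq\Sigma_k\preceq(1+\varepsilon)\tilde\Sigma_k .
$$
For $y\in\mathbb R^p$ and $r=|y-\mu|_k$, the triangle and Cauchy–Schwarz inequalities give $|y-\tilde\mu|_k^2\le(r+\varepsilon)^2\le(1+\varepsilon)(r^2+\varepsilon)$. Therefore
$$
(y-\mu)^\top\Sigma_k^{-1}(y-\mu)\ \ge\ \frac{r^2}{1+\varepsilon}\ \ge\ \frac{|y-\tilde\mu|_k^2}{(1+\varepsilon)^2}-\varepsilon .
$$
Also $\det\big((1+\varepsilon)^2\tilde\Sigma_k\big)\le(1+\varepsilon)^{3p}\det\Sigma_k$. Substituting both bounds in the Gaussian density yields
$$
\Phi_{\mu,\Sigma_k}(y)\le e^{(3p+1)\varepsilon/2}\,\Phi_{\tilde\mu,(1+\varepsilon)^2\tilde\Sigma_k}(y). \tag{6}
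$$

Multiply (5) by (6) and sum over $k$. Since $2+(3p+1)/2\le4p$, we obtain $s_{w,\upsilon,\Sigma}\le e^{4p\varepsilon}q=e^\delta q$. $\square$

## 5. Proof of the theorem

Let $C=1+\ln B$ and $\alpha=1/\kappa_0$. Then $\alpha\le1-\rho$ and $1-\alpha\ge1/C_1$. For a positive conditional density $t$, put
$$
J(t)=n\,\mathrm{JKL}_\rho^{\otimes n}(s_0,t),\qquad
\Lambda(t)=\sum_{i=1}^n\ln\frac{s_0(Y_i|X_i)}{t(Y_i|X_i)},\qquad
G(t)=(1-\alpha)J(t)-\Lambda(t).
$$
We work on the almost sure event where all $s_0(Y_i|X_i)$ are positive and finite. There these quantities are finite for every $t$.

**Two properties of $G$.** For a fixed $q$, independence, Lemma 1(a) and $1-z\le e^{-z}$ give
$$
\mathbb E\,e^{-\alpha\Lambda(q)}=\prod_{i=1}^n\mathbb E\int s_0(y|X_i)^{1-\alpha}q(y|X_i)^\alpha\,dy\le e^{-\alpha(1-\alpha)J(q)}.
$$
That is,
$$
\mathbb E\,e^{\alpha G(q)}\le1. \tag{7}
$$

If $t\le e^\delta q$, then $-\Lambda(t)\le-\Lambda(q)+n\delta$. Moreover $J(t)\le J(q)+n\delta/\alpha$, by Lemma 1(b) and $\alpha\le1-\rho$. Hence
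$$
t\le e^\delta q\quad\Longrightarrow\quad\alpha G(t)\le\alpha G(q)+n\delta. \tag{8}
$$

**A bound for all models at once.** Let $Q_m$ be given by Lemma 2 with $\delta_m=\min\{1,(1+D_m)/n\}$. By (2),
$$
x_m+\ln|Q_m|+n\delta_m\le x_m+D_m\Big(C+\ln_+\frac n{1+D_m}\Big)+1\le\alpha\operatorname{pen}(m)+1. \tag{9}
$$
Define
$$
Z=\sum_{m\in\mathcal M}\frac{e^{-x_m}}{|Q_m|}\sum_{q\in Q_m}e^{\alpha G(q)}.
$$
By (7) and (K), $\mathbb EZ\le\Xi$.

Each term of this sum is at most $Z$, so $\alpha G(q)\le\ln Z+x_m+\ln|Q_m|$ for $q\in Q_m$. Combine this with (8), (9) and $1+\ln Z\le\ln\Xi+Z/\Xi$. We obtain
$$
G(t)\le\operatorname{pen}(m)+\kappa_0\big(\ln\Xi+Z/\Xi\big)\qquad\text{for all }m\in\mathcal M\text{ and all }t\in S_m. \tag{10}
$$

**Conclusion.** Fix $m$ and $t\in S_m$. The difference $\Lambda-\gamma$ does not depend on its argument, so (1) gives
$$
\Lambda(\hat s_{\hat m})+\operatorname{pen}(\hat m)\le\Lambda(t)+\operatorname{pen}(m)+\eta+\eta'.
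$$
Applying (10) to $\hat s_{\hat m}\in S_{\hat m}$ and using $J\ge0$, we get
$$
\frac{J(\hat s_{\hat m})}{C_1}\le(1-\alpha)J(\hat s_{\hat m})
\le\Lambda(t)+\operatorname{pen}(m)+\eta+\eta'+\kappa_0\big(\ln\Xi+Z/\Xi\big). \tag{11}
$$
Now $\mathbb E\Lambda(t)=n\,\mathrm{KL}^{\otimes n}(s_0,t)\in[0,\infty]$ and $\mathbb EZ\le\Xi$. Take expectations in (11), multiply by $C_1/n$, and take the infimum over $m$ and $t$. This is (3). $\square$

## 6. Remarks

**Measurability.** The right side of (11) is measurable, since $Z$ is a countable sum. So no separability assumption is needed. If the loss of the estimator is not measurable, (3) holds for its outer expectation.

**Loss at the observed covariates.** Deterministic covariates are allowed. Applying the theorem conditionally on $X_1,\dots,X_n$ and then averaging shows that (3) also holds when the loss is evaluated at the observed covariates.

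**Polynomial weights and means.** Suppose that $w_1=0$. Suppose also that the other $w_k$, and all coordinates of the $\upsilon_k$, are linear combinations of $N$ fixed functions bounded by $1$, with coefficients in $[-T,T]$. Monomials on $[0,1]^d$ are the example of [1].

Approximating one coefficient within $\sigma/(N\sqrt p)$ takes at most $(1+TN\sqrt p)/\sigma$ values. So (DIM) holds with $C_W=C_\Upsilon=\ln(1+TN\sqrt p)$. For free covariances,
$$
D_m=(K-1+Kp)N+Kp(p+1)/2 .
$$
With $x_m=K$ and $\Xi=1/(e-1)$, the theorem applies to selection among all $K\ge1$.

## References

1. L. Montuelle, E. Le Pennec and S. X. Cohen, *Gaussian Mixture Regression model with logistic weights, a penalized maximum likelihood approach*, Inria Research Report 8281 (2013), arXiv:1304.2696.
2. L. Montuelle and E. Le Pennec, *Mixture of Gaussian regressions model with logistic weights, a penalized maximum likelihood approach*, Electron. J. Statist. 8 (2014), 1661–1695.
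3. S. X. Cohen and E. Le Pennec, *Conditional density estimation by penalized likelihood model selection and applications* (2011), arXiv:1103.2021.
4. P. Massart, *Concentration Inequalities and Model Selection*, Lecture Notes in Mathematics 1896, Springer, 2007.
5. E. Devijver, *Finite mixture regression: a sparse variable selection by model selection for clustering*, Electron. J. Statist. 9 (2015), arXiv:1409.1331.
6. T. Nguyen, H. D. Nguyen, F. Chamroukhi and F. Forbes, *A non-asymptotic approach for model selection via penalization in high-dimensional mixture of experts models*, Electron. J. Statist. 16 (2022), arXiv:2104.02640.
7. A. R. Barron and T. M. Cover, *Minimum complexity density estimation*, IEEE Trans. Inform. Theory 37 (1991), 1034–1054.
8. T. Zhang, *From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation*, Ann. Statist. 34 (2006), 2180–2210.
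9. A. R. Barron, C. Huang, J. Q. Li and X. Luo, *The MDL principle, penalized likelihoods, and statistical risk*, in Festschrift for Jorma Rissanen, Tampere, 2008.
10. S. Chatterjee and A. R. Barron, *Information theoretic validity of penalized likelihood* (2014), arXiv:1401.6714.
11. W. H. Wong and X. Shen, *Probability inequalities for likelihood ratios and convergence rates of sieve MLEs*, Ann. Statist. 23 (1995), 339–362.
12. A. R. Barron, M. J. Schervish and L. Wasserman, *The consistency of posterior distributions in nonparametric problems*, Ann. Statist. 27 (1999), 536–561.
13. C. R. Genovese and L. Wasserman, *Rates of convergence for the Gaussian mixture sieve*, Ann. Statist. 28 (2000), 1105–1127.
14. C. Maugis and B. Michel, *A non asymptotic penalized criterion for Gaussian mixture model selection*, ESAIM Probab. Stat. 15 (2011), 41–68.
15. I. Sason and S. Verdú, *f-divergence inequalities*, IEEE Trans. Inform. Theory 62 (2016), 5973–6006.
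16. I. J. Taneja, *Relative divergence measures and information inequalities* (2005), arXiv:math/0505204.
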